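\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[corollary]{Remark}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{definition}[corollary]{Definition}
\newtheorem{example}[corollary]{Example}

\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Zc}{\mathsf{Z}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\ZB}{\mathsf{ZB}}
\newcommand{\gr}{\mathsf{Gr}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Kz}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}

\title{Exact and Higher-Order Grassmannian Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

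\begin{document}
\maketitle

\begin{abstract}
The Grassmannian persistence diagram of G\"ulen, M\'emoli and Wan attaches a canonical space of cycles to each segment $(b,d)$ of the poset indexing a filtration. This space surjects onto the space of homology classes born at $b$ and dying at $d$, and it is isomorphic to stratum $0$ of persistent M\"obius homology. We strengthen both statements.

Over every finite poset, we compute the kernel of the surjection and bound its dimension optimally. We then construct a canonical diagram for which the surjection is an isomorphism and which still determines the original diagram.

Over every finite lattice, we represent all strata of persistent M\"obius homology by canonical spaces of cycles. For $n$-parameter filtrations, stratum $s$ is the direct sum of $\binom{n-1}{\lfloor s/2\rfloor}\binom{n-1}{\lceil s/2\rceil}$ such spaces, and no smaller number suffices. In particular, every stratum can be represented by a single Grassmannian-valued diagram if and only if $n\le 2$. For $n=2$ we give closed formulas for these diagrams.
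\end{abstract}

\tableofcontents

\section{Introduction}

Persistent homology describes a filtration by recording when its homological features appear and disappear. Over a linear poset this record is the persistence diagram, and the multiplicity of a segment $(b,d)$ counts the classes born at $b$ and dying at $d$. Over a general poset, M\"obius inversion still produces a diagram \cite{MP,BOO}, but its values have signs and no longer count classes.

G\"ulen, M\'emoli and Wan \cite{GMW} restore an interpretation by inverting the birth-death \emph{spaces} of the filtration rather than their dimensions. Their \emph{Grassmannian persistence diagram} assigns to each segment $(b,d)$ a subspace $\G(b,d)$ of the chain space $C_\rho^K$, made of cycles with lifespan $(b,d)$. Their homological exhaustiveness theorem \cite[Theorem 6]{GMW} says that taking homology classes gives a surjection
\[
\phi^{b,d}:\G(b,d)\twoheadrightarrow P_\rho^{b,d}(\F)
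\]
onto the space of classes born exactly at $b$ and dying exactly at $d$. They also identify $\G(b,d)$ with stratum $0$ of the persistent M\"obius homology of Patel and Skraba \cite{PS}.

\paragraph{The limits of exhaustiveness.} These results leave two gaps.
\begin{enumerate}
\item The map $\phi^{b,d}$ is bijective for $1$-parameter filtrations \cite{GMW1}. For other posets, surjectivity only gives an upper bound for the number of homological features.
\item The signed diagram is the alternating sum of the dimensions of all strata of M\"obius homology, and only stratum $0$ is represented by a space of cycles. The construction of higher-order Grassmannian persistence diagrams for the other strata is proposed as a problem in \cite[Section 6]{GMW}.
\end{enumerate}

\subsection{Main Contributions}

\paragraph{Homological exactness.} For every finite poset we compute $\ker\phi^{b,d}$. If $b$ covers $k\ge1$ elements, then
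\[
\dim\ker\phi^{b,d}\le\Big(1-\frac1k\Big)\Big(\dim H_\rho(\F(b))-\dim P_\rho^{b,d}(\F)\Big),
\]
and this is optimal at every bounded segment of every poset (Theorem~\ref{thm:defect}). This tells us exactly for which posets $\phi$ is always bijective. For an arbitrary finite poset, we construct a canonical diagram $\E$ such that
\[
\E(b,d)\xrightarrow{\ \cong\ }P_\rho^{b,d}(\F)\qquad\text{for all } b<d\le\infty .
\]
The diagram $\E$ determines $\G$, and its total dimension is at most that of $\G$ (Theorem~\ref{thm:exact}).

\paragraph{Cycles for all strata.} The kernel of $\phi$ is controlled by stratum $1$ (Proposition~\ref{prop:control}), which leads to the second gap. For filtrations over a finite lattice, we decompose every stratum as a direct sum of canonical subspaces of the birth-death space (Theorem~\ref{thm:higher}). Over an $n$-dimensional grid of any size, stratum $s$ needs only
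\[
\binom{n-1}{\lfloor s/2\rfloor}\binom{n-1}{\lceil s/2\rceil}
\]
summands. For $s=0$ the single summand is $\G(b,d)$. For two parameters, the three strata are represented by mutually orthogonal spaces of cycles given by closed formulas (Theorem~\ref{thm:two}).

\paragraph{Optimality.} Our number of summands is the least possible for every stratum, at every segment of every finite distributive lattice (Theorem~\ref{thm:optimal}). The same numbers give a sharp inequality bounding all strata at once by a single $1$-parameter multiplicity (Theorem~\ref{thm:lym}). In stratum $1$ we obtain the optimal decomposition over every finite poset. In strata $s\ge2$ our bound fails without the lattice hypothesis (Proposition~\ref{prop:posets}).

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and recalls what we use from \cite{GMW}. In Section~\ref{sec:exact} we study $\ker\phi$ and construct $\E$. In Section~\ref{sec:higher} we construct the higher-order diagrams and prove their optimality. Section~\ref{sec:disc} lists what remains open, and Appendix~\ref{app} contains a lemma on multigraphs.

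\subsection{Related Work}

\paragraph{Harmonic representatives.} The spaces $P_\rho^{b,d}(\F)$ originate in the $1$-parameter work of Basu and Cox \cite{BC}. The closest work to our second part is that of Rask \cite{Rask}, who represents M\"obius homology over any finite poset by the kernel of a Laplacian. Those representatives lie in the M\"obius chain space, which has one summand for each chain of $s+1$ segments ending at $(b,d)$. For $s\ge 1$ the number of these summands grows with the grid. Our representatives are cycles of $K$ itself.

\paragraph{Koszul complexes and Betti tables.} Bauer, Br\"ustle and Scoccola \cite{BBS} relate M\"obius homology to Betti tables, including those of the rank-exact resolutions of \cite{BOO}. For $n$ parameters these resolutions have length at most $2n-2$ \cite{BOOS}. Betti tables over lattices can be computed by local Koszul complexes \cite{CGRST}, and Lemma~\ref{lem:koszul} is an instance of this. Signed $2$-parameter diagrams are computed from $1$-parameter paths in \cite{MoP}.

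\paragraph{Combinatorial tools.} Our reduction of the Koszul complex is in the spirit of algebraic Morse theory \cite{Sko}. The proof of Theorem~\ref{thm:lym} is an averaging argument like that of Lubell \cite{Lub}. Its special case of one cycle and one death direction is an inequality for Betti numbers of simplicial complexes that follows from the work of Bj\"orner and Kalai \cite{BK}.

\section{Preliminaries}\label{sec:prelim}

\begin{framed}
All posets and simplicial complexes are finite, and coefficients are real. We fix a degree $\rho\ge0$ and usually omit it from the notation. The empty subcomplex is allowed.
\end{framed}

\paragraph{Grassmannian.} For a finite-dimensional inner product space $V$, let $\gr(V)$ be the set of its subspaces. We write $W_1\ominus W_2:=W_1\cap W_2^\perp$. A family of subspaces is \emph{transversal} if its sum is direct. We write $[k]:=\{1,\dots,k\}$.

\paragraph{Posets of Segments.} For a poset $P$, let $P^+$ be $P$ with a new greatest element $\infty$. The poset $\Seg(P)$ consists of the pairs $(b,d)\in P\times P^+$ with $b\le d$, ordered componentwise.

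\begin{definition}[Cover numbers]
Given $(b,d)\in\Seg(P)$, let $a_1,a_2,\dots$ be the elements covered by $b$, and let $c_1,c_2,\dots$ be the elements $c\ge b$ covered by $d$ in $P^+$. The \emph{cover numbers} $k$ and $l$ of $(b,d)$ are the lengths of these two lists, except that an empty list is assigned the number $1$.
\end{definition}

Every segment strictly below $(b,d)$ lies below some $(a_i,d)$ or some $(b,c_j)$.

\subsection{Filtrations and Grassmannian Persistence Diagrams}

A \emph{filtration} $\F$ over $P$ is an order-preserving map from $P$ to the subcomplexes of a simplicial complex $K$. The oriented $\rho$-simplices form an orthonormal basis of $C_\rho^K$. Let $\Zc(q),\Bd(q)\subseteq C_\rho^K$ be the cycles and boundaries of $\F(q)$, and put $\Bd(\infty):=C_\rho^K$. Define
\[
\ZB(b,d):=\Zc(b)\cap\Bd(d),\qquad W(b,d):=\sum_{J<(b,d)}\ZB(J),\qquad \G(b,d):=\ZB(b,d)\ominus W(b,d).
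\]
The spaces $\ZB(b,d)$ are the \emph{birth-death spaces}, and $\G$ is the \emph{Grassmannian persistence diagram}. A cycle has \emph{lifespan} $(b,d)$ if it lies in $\ZB(b,d)$ but not in $W(b,d)$. By \cite[Proposition 3.6]{GMW},
\begin{equation}\label{eq:inverse}
\sum_{J\le I}\G(J)=\ZB(I)\qquad\text{for all } I\in\Seg(P).
\end{equation}

Let $\iota^{b,d}:H_\rho(\F(b))\to H_\rho(\F(d))$ be induced by inclusion, and put $\iota^{b,\infty}:=0$.

\begin{definition}[Classes born at $b$ and dying at $d$]
Let $M^{b,d}:=\ker\iota^{b,d}+\sum_{a<b}\im\iota^{a,b}$. For $b<d\le\infty$ let
\[
N^{b,d}:=\sum_{b\le c<d}M^{b,c},\qquad P_\rho^{b,d}(\F):=M^{b,d}/N^{b,d},
\]
and define $\phi^{b,d}:\G(b,d)\to P_\rho^{b,d}(\F)$ by $z\mapsto[z]+N^{b,d}$.
\end{definition}

For $d\in P$ this agrees with \cite[Definition 4.5]{GMW}, because $(\iota^{b,d})^{-1}(\im\iota^{a,d})=\ker\iota^{b,d}+\im\iota^{a,b}$.

\subsection{M\"obius Homology}

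Let $N$ be a module over $\Seg(P)$, that is, a functor to finite-dimensional vector spaces. Its \emph{stratum-$s$ M\"obius homology} $H_s^\downarrow N(I)$ at a segment $I$ \cite{PS} is the $s$-th homology of the complex
\[
C_s=\bigoplus_{J_0<\dots<J_s=I}N(J_0),
\]
whose differential is the alternating sum of the maps deleting $J_i$ for $i<s$. Thus $H_0^\downarrow N(I)$ is the quotient of $N(I)$ by the images of all $N(J)$ with $J<I$. The \emph{persistent M\"obius homology} of $\F$ is $H_s^\downarrow\ZB$.

Let $\R_{\ge J}$ be the free module equal to $\R$ on the segments above $J$ and to $0$ elsewhere.

\begin{lemma}\label{lem:derived}
The functors $N\mapsto H_s^\downarrow N(I)$ are the left derived functors of $N\mapsto H_0^\downarrow N(I)$.
\end{lemma}

\begin{proof}
The complex $C_\bullet$ is an exact functor of $N$, so it suffices to show that it has no higher homology for $N=\R_{\ge J}$. It is zero if $J\not\le I$, and it is concentrated in degree $0$ if $J=I$. If $J<I$, prepending $J$ to the chains that do not contain it is a contracting homotopy.
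\end{proof}

\section{Exact Grassmannian Persistence Diagrams}\label{sec:exact}

In this section $P$ is any finite poset. For $b<d\le\infty$ we write
\[
R(b):=\sum_{a<b}\Zc(a),\qquad D(b,d):=\sum_{b\le c<d}\ZB(b,c),
\]
so that $W(b,d)=D(b,d)+\sum_{a<b}\ZB(a,d)$.

\subsection{The Defect of Homological Exhaustiveness}

\begin{theorem}[The kernel of the exhaustiveness map]\label{thm:defect}
Let $b<d\le\infty$, and let $k$ be the first cover number of $(b,d)$.
\begin{enumerate}
\item For every filtration $\F$, the map $\phi^{b,d}$ is surjective and
\begin{equation}\label{eq:kernel}
\ker\phi^{b,d}\cong\frac{D(b,d)+\big(\sum_{a<b}\Zc(a)\big)\cap\Bd(d)}{D(b,d)+\sum_{a<b}\big(\Zc(a)\cap\Bd(d)\big)} .
\end{equation}
In particular, $\phi^{b,\infty}$ is an isomorphism.
\item The numbers $p=\dim P_\rho^{b,d}(\F)$, $g=\dim\G(b,d)$ and $\beta=\dim H_\rho(\F(b))$ satisfy
\begin{equation}\label{eq:range}
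0\le p\le\beta,\qquad p\le g\le p+\Big(1-\frac1k\Big)(\beta-p).
\end{equation}
\item Let $d\in P$. If $\rho\ge1$, every integer triple $(p,g,\beta)$ satisfying \eqref{eq:range} arises from a filtration over $P$. If $\rho=0$, every such triple with $p=0$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
We abbreviate $R=R(b)$, $D=D(b,d)$ and $W=W(b,d)$.

(1) The preimages of $M^{b,d}$ and $N^{b,d}$ in $\Zc(b)$ are $R+\ZB(b,d)$ and $R+D$. By the modular law, $\ZB(b,d)\cap(R+D)=D+R\cap\Bd(d)$. Hence $z\mapsto[z]+N^{b,d}$ induces an isomorphism
\begin{equation}\label{eq:P}
\frac{\ZB(b,d)}{D+R\cap\Bd(d)}\xrightarrow{\ \cong\ }P_\rho^{b,d}(\F).
\end{equation}
Since $\G(b,d)$ is a complement of $W$ in $\ZB(b,d)$ and $W\subseteq D+R\cap\Bd(d)$, both surjectivity and \eqref{eq:kernel} follow. For $d=\infty$, the numerator and denominator in \eqref{eq:kernel} coincide.

(2) Only the last inequality needs proof. If $b$ is minimal, the kernel vanishes by (1). Otherwise let $L=\ker\iota^{b,d}$, $A_i=\im\iota^{a_i,b}$ and $A=A_1+\dots+A_k$. Choose $i$ with $\dim A_i\ge(\dim A)/k$. The images of $R\cap\Bd(d)$ and $\Zc(a_i)\cap\Bd(d)$ in $H_\rho(\F(b))$ are $A\cap L$ and $A_i\cap L$. As $\Bd(b)\subseteq D$, formula \eqref{eq:kernel} exhibits the kernel as a quotient of $(A\cap L)/(A_i\cap L)$, which embeds in $A/A_i$. Therefore $g-p\le(1-1/k)\dim A$. Finally $A\subseteq N^{b,d}$, so $\dim A\le\beta-p$.

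(3) The triple $(p,g,\beta)$ is additive under disjoint unions, so we construct building blocks. Let $\Sigma$ be the boundary of a $(\rho+1)$-simplex if $\rho\ge1$, and a point if $\rho=0$. If $b$ is minimal, put $a_1:=b$.

For $1\le r\le k$, triangulate $\Sigma\times[1,r]$ so that the slices $\Sigma\times\{i\}$, $i\in[r]$, are subcomplexes. Let $\F(q)$ be the whole complex if $q\ge d$, and otherwise the union of the slices with $a_i\le q$. Then $\beta=r$. The space $\ZB(b,d)$ consists of the combinations of the $r$ fundamental cycles whose coefficients sum to zero. For $c<d$ we have $\Bd(c)=0$, and for $a<b$ the complex $\F(a)$ contains at most one slice. Hence $W=0$ and $g=r-1$. Also $\ZB(b,d)\subseteq R$, so $p=0$. This block has triple $(0,r-1,r)$.

For $\rho\ge1$, a copy of $\Sigma$ that appears at $b$ and is filled at $d$ has triple $(1,1,1)$.

Now let $(p,g,\beta)$ satisfy \eqref{eq:range}. Then $\beta-g\le\beta-p\le k(\beta-g)$, so $\beta-p$ is a sum of $\beta-g$ integers $r\in[k]$. The corresponding blocks, together with $p$ blocks with triple $(1,1,1)$, realize $(p,g,\beta)$.
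\end{proof}

\begin{corollary}
In any degree $\rho$, the maps $\phi^{b,d}$ are bijective for all filtrations over $P$ and all $b<d$ if and only if every non-maximal element of $P$ covers at most one element.
\end{corollary}

\begin{proof}
If $k=1$, then \eqref{eq:range} forces $g=p$. If $k\ge2$ and $b<d\in P$, the triple $(0,1,2)$ occurs. If $b$ is maximal, the only possible $d$ is $\infty$.
\end{proof}

\begin{example}\label{ex:merge}
Over the grid $[3]\times[3]$, let vertices $u$ and $v$ appear at $(1,2)$ and $(2,1)$, and let the edge $uv$ appear at $d=(3,3)$. For $\rho=0$ and $b=(2,2)$ we have $\G(b,d)=\spn\{u-v\}$. However, $P_0^{b,d}(\F)=0$, since every class at $b$ is a combination of older ones.
\end{example}

\subsection{A Lossless Exact Diagram}

Simply discarding the kernel would lose information: in Example~\ref{ex:merge}, nothing would record that $u$ and $v$ merge. We keep such deaths on the diagonal.

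\begin{definition}[Exact Grassmannian persistence diagram]
Define $\E:\Seg(P)\to\gr(C_\rho^K)$ by
\begin{align*}
\E(b,d)&:=\ZB(b,d)\ominus\big(D(b,d)+R(b)\cap\Bd(d)\big)&&\text{for } b<d\le\infty,\\
\E(d,d)&:=\Bd(d)\ominus\Big(\sum_{c<d}\Bd(c)+\sum_{b<d}\E(b,d)\Big)&&\text{for } d\in P.
\end{align*}
\end{definition}

A relabelling of the vertices acts isometrically on chains and preserves cycles and boundaries, so it commutes with $\E$. Thus $\E$ is canonical in the sense of \cite[Proposition 4.4]{GMW}.

\begin{theorem}[Homological exactness]\label{thm:exact}
Let $\F$ be a filtration over a finite poset $P$.
\begin{enumerate}
\item For $b<d\le\infty$ we have $\E(b,d)\subseteq\G(b,d)$, so its nonzero cycles have lifespan $(b,d)$. The map $\phi^{b,d}$ restricts to an isomorphism $\E(b,d)\to P_\rho^{b,d}(\F)$.
\item The diagram $\E$ determines $\ZB$, and hence $\G$. Indeed, for $b,d\in P$,
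\[
\Zc(b)=\sum_{(a,c):\,a\le b}\E(a,c),\qquad \Bd(d)=\sum_{(a,c):\,c\le d}\E(a,c).
\]
\item We have $\sum_I\dim\E(I)\le\sum_I\dim\G(I)$. If all the maps $\phi^{b,d}$ are injective, then $\E=\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from \eqref{eq:P} and the inclusion $W(b,d)\subseteq D(b,d)+R(b)\cap\Bd(d)$.

(2) The inclusions $\supseteq$ hold because $\E(a,c)\subseteq\ZB(a,c)$. The formula for $\Bd(d)$ then follows from the definition of $\E(d,d)$ by induction on $d$. Let $Z'$ be the right-hand side of the formula for $\Zc(b)$. By induction on $b$ we have $R(b)\subseteq Z'$. Moreover,
\[
\ZB(b,b)\subseteq\E(b,b)+R(b),\qquad \ZB(b,d)\subseteq\E(b,d)+D(b,d)+R(b)\quad\text{for } d>b.
\]
Induction on $d$ gives $\ZB(b,d)\subseteq Z'$ for all $d\ge b$. The case $d=\infty$ is the claim.

(3) By \eqref{eq:inverse}, $W(d,d)=\sum_{c<d}\Bd(c)+\sum_{b<d}\G(b,d)$. Comparing with the definition of $\E(d,d)$, we find that $\G(d,d)\subseteq\E(d,d)$, with codimension at most $\sum_{b<d}(\dim\G(b,d)-\dim\E(b,d))$. Both claims follow.
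\end{proof}

\begin{remark}
Recovering $\ZB$ from $\E$ uses one intersection, and this cannot be avoided. Any diagram that satisfies \eqref{eq:inverse} in place of $\G$ spans $\ZB(I)$ modulo $W(I)$ at $I$, so its dimension there is at least $\dim\G(I)$. In Example~\ref{ex:merge}, no such diagram is exact.
\end{remark}

\subsection{The Defect and Stratum One}

\begin{proposition}\label{prop:control}
For every $b\in P$,
\[
\sum_{b<d\le\infty}\dim\ker\phi^{b,d}\le\sum_{b<d\le\infty}\dim H_1^\downarrow\ZB(b,d).
\]
\end{proposition}

\begin{proof}
Consider the free module $\mathcal F(I):=\bigoplus_{J\le I}\G(J)$. By \eqref{eq:inverse}, summation is a surjection $\mathcal F\to\ZB$. Let $\Omega$ be its kernel. Summation induces an isomorphism on $H_0^\downarrow$, so Lemma~\ref{lem:derived} gives $H_0^\downarrow\Omega(I)\cong H_1^\downarrow\ZB(I)$. Hence $\Omega$ has a generating set with $\dim H_1^\downarrow\ZB(I)$ elements at each $I$. An element of $\Omega(I)$ has zero component in $\G(I)$, because $\G(I)\cap W(I)=0$.

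Let $\Theta$ be the image of $\Omega(b,\infty)$ under the projection to $\bigoplus_{c\ge b}\G(b,c)$. Only the generators at segments $(b,d)$ with $d>b$ can have nonzero image. So $\dim\Theta$ is at most the right-hand side of the claim.

Let $z\in\ker\phi^{b,d}$. Then $z\in R(b)+D(b,d)$. By \eqref{eq:inverse}, $z$ is a sum of elements of spaces $\G(a,c)$ with $a<b$, or with $a=b$ and $c<d$. This gives an element of $\Theta$ whose component at $d$ is $z$ and whose other components lie at indices $c<d$. Lift a basis of every $\ker\phi^{b,d}$ in this way. The lifts are linearly independent, as one sees by looking at a maximal $d$ occurring in a relation.
\end{proof}

\section{Higher-Order Grassmannian Persistence Diagrams}\label{sec:higher}

We first say what it means to represent a stratum by subspaces of the chain space.

\begin{definition}[Grassmannian decomposition]
Fix $P$, a segment $(b,d)$ and a stratum $s$. A \emph{Grassmannian decomposition of length $m$} assigns to every filtration over $P$, of any complex $K$, subspaces $\G_{s,1},\dots,\G_{s,m}\in\gr(C_\rho^K)$ and an isomorphism
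\[
H_s^\downarrow\ZB(b,d)\cong\G_{s,1}\oplus\dots\oplus\G_{s,m}
\]
with their external direct sum. We require the subspaces and the isomorphism to be \emph{canonical}, that is, to commute with relabellings of the vertices.
\end{definition}

The relevant length will be
\[
\kappa_s(k,l):=\max_{i+j=s}\binom{k-1}{i}\binom{l-1}{j},
\]
which is nonzero exactly when $0\le s\le k+l-2$.

\subsection{Canonical Cycles in Every Stratum}

Let $P$ be a lattice and fix a segment $(b,d)$ with cover numbers $k,l$. For $S\subseteq[k]$ and $T\subseteq[l]$ put $a_S:=b\wedge\bigwedge_{i\in S}a_i$ and $c_T:=d\wedge\bigwedge_{j\in T}c_j$. Define
\begin{equation}\label{eq:cubes}
V:=\ZB(b,d),\qquad X_S:=\ZB(a_S,d),\qquad Y_T:=\ZB(b,c_T),\qquad V^-:=X_{[k]}+Y_{[l]} .
\end{equation}
If $b$ is minimal we set $X_{\{1\}}:=0$, and if $b=d$ we set $Y_{\{1\}}:=0$.

We call $a_{[k]}<b\le c_{[l]}<d$ the \emph{diagonal chain} of $(b,d)$, omitting any term that is undefined. In a grid, $a_{[k]}$ and $c_{[l]}$ are obtained from $b$ and $d$ by stepping back in all available coordinates. The cycles in $V\setminus V^-$ are exactly those with lifespan $(b,d)$ in the restriction of $\F$ to this chain.

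\begin{theorem}[Higher-order diagrams]\label{thm:higher}
Let $P$ be a finite lattice, let $(b,d)$ be a segment with cover numbers $k,l$, and let $s\ge0$. There is a Grassmannian decomposition
\[
H_s^\downarrow\ZB(b,d)\cong\bigoplus_{t=1}^{\kappa_s(k,l)}\G_{s,t}(b,d)
\]
in which every nonzero element of every $\G_{s,t}(b,d)$ is a cycle with lifespan $(b,d)$ along the diagonal chain. For $s=0$, the only summand is $\G(b,d)$.
\end{theorem}

For $b<d$ we have $\Bd(b)\subseteq V^-$, so each summand also embeds in $H_\rho(\F(b))$.

The proof needs two definitions and four lemmas, which we prove afterwards.

\begin{definition}[Pairs of cubes]
A \emph{pair of cubes} in an inner product space $V$ consists of order-reversing families of subspaces $(X_S)_{S\subseteq[k]}$ and $(Y_T)_{T\subseteq[l]}$ with $X_\emptyset=Y_\emptyset=V$. Its \emph{Koszul complex} is
\[
\Kz_s:=\bigoplus_{|S|+|T|=s}X_S\cap Y_T .
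\]
The differential is the alternating sum of the inclusions obtained by deleting one element of $S\sqcup T$. We declare the summands to be mutually orthogonal.
\end{definition}

\begin{definition}[Squares, tilings and strands]
A \emph{square} is a subset $Q=\{S,S'\}\times\{T,T'\}$ of $2^{[k]}\times2^{[l]}$, where $S'$ covers $S$ and $T'$ covers $T$. Its \emph{level} is $|S|+|T|$ and its \emph{arc} is $T\to T'$. Given a pair of cubes, we put
\[
\Gamma_Q:=(X_S\cap Y_T)\ominus(X_{S'}\cap Y_T+X_S\cap Y_{T'}).
\]
A \emph{tiling} is a sequence of squares $Q_1,Q_2,\dots$ that partition $2^{[k]}\times2^{[l]}$, such that every union $Q_1\cup\dots\cup Q_r$ is a down-set. A \emph{strand} is a sequence of squares whose arcs form a directed path.
\end{definition}

In the situation of \eqref{eq:cubes}, each $\Gamma_Q$ is a value of a $1$-parameter Grassmannian persistence diagram.

\begin{lemma}\label{lem:koszul}
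For the pair of cubes \eqref{eq:cubes} there is a canonical isomorphism $H_s^\downarrow\ZB(b,d)\cong H_s(\Kz)$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Fix a tiling. For every pair of cubes there are subspaces $\Gamma'_Q\subseteq\Gamma_Q$, indexed by the level-$s$ squares of the tiling, and an isomorphism $H_s(\Kz)\cong\bigoplus_Q\Gamma'_Q$. These commute with isometries of pairs of cubes.
\end{lemma}

\begin{lemma}\label{lem:strand}
The spaces $\Gamma_Q$ for $Q$ in a strand, together with $X_{[k]}+Y_{[l]}$, form a transversal family.
\end{lemma}

The last lemma is the main step. It is what reduces the number of summands from the sum $\sum_{i+j=s}\binom{k-1}{i}\binom{l-1}{j}$ to its largest term.

\begin{lemma}\label{lem:tiling}
For all $k\ge l\ge1$ and $s\ge0$, there is a tiling whose level-$s$ squares can be partitioned into $\kappa_s(k,l)$ strands.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
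Interchanging the two cubes changes $\Kz$ only by signs, so we may assume $k\ge l$. Fix a tiling and strands as in Lemma~\ref{lem:tiling}. These, like the numbering of the covers, are chosen once and do not depend on the filtration.

Let $\G_{s,t}(b,d)\subseteq V$ be the sum of the spaces $\Gamma'_Q$ over the squares of the $t$-th strand. By Lemma~\ref{lem:strand}, this sum is direct and meets $V^-$ trivially. Lemmas~\ref{lem:koszul} and~\ref{lem:reduce} then give
\[
H_s^\downarrow\ZB(b,d)\cong\bigoplus_Q\Gamma'_Q\cong\bigoplus_t\G_{s,t}(b,d).
\]
A relabelling of the vertices induces an isometry of pairs of cubes, so the decomposition is canonical. The claim for $s=0$ is checked at the end of the proof of Lemma~\ref{lem:reduce}.
\end{proof}

\paragraph{Proofs of auxiliary results.}

\begin{proof}[Proof of Lemma~\ref{lem:koszul}]
For any module $N$ over $\Seg(P)$, form the complex with terms $\bigoplus_{|S|+|T|=s}N(a_S,c_T)$, using only the covers that exist. For $N=\ZB$ this is $\Kz$, since $\ZB(a_S,c_T)=X_S\cap Y_T$. The complex is an exact functor of $N$, and its homology in degree $0$ is $H_0^\downarrow N(b,d)$.

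Let $N=\R_{\ge J}$. The complex vanishes unless $J\le(b,d)$. In that case $J\le(a_S,c_T)$ exactly when $J$ lies below all the covers $(a_i,d)$ and $(b,c_j)$ indexed by $S\sqcup T$. So we obtain the augmented chain complex of the simplex whose vertices are the covers above $J$. It is exact if $J<(b,d)$, and concentrated in degree $0$ if $J=(b,d)$. The complex therefore computes the derived functors of Lemma~\ref{lem:derived}, naturally in $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The summands indexed by $Q_1\cup\dots\cup Q_r$ form a subcomplex $\Kz^r$, with $\Kz^0=0$. If $Q_r=\{S,S'\}\times\{T,T'\}$, the quotient $\Kz^r/\Kz^{r-1}$ is
\begin{equation}\label{eq:square}
0\to X_{S'}\cap Y_{T'}\to(X_{S'}\cap Y_T)\oplus(X_S\cap Y_{T'})\to X_S\cap Y_T\to0,
\end{equation}
with signed inclusions as maps. The two middle summands intersect in $X_{S'}\cap Y_{T'}$. Hence \eqref{eq:square} has homology only in the degree equal to the level of $Q_r$, where orthogonal projection identifies it with $\Gamma_{Q_r}$.

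Let $\mathcal Z_r$ be the space of $s$-cycles of $\Kz^r$, let $\mathcal B$ be the space of $s$-boundaries of $\Kz$, and put
\[
U_r:=\mathcal Z_r\ominus(\mathcal Z_{r-1}+\mathcal B\cap\mathcal Z_r).
\]
By the modular law, $\mathcal Z_r+\mathcal B=U_r\oplus(\mathcal Z_{r-1}+\mathcal B)$. Therefore $\bigoplus_rU_r\to H_s(\Kz)$ is an isomorphism.

The kernel of $\mathcal Z_r\to H_s(\Kz^r/\Kz^{r-1})$ is $\mathcal Z_{r-1}+\partial\Kz^r_{s+1}$, which lies in $\mathcal Z_{r-1}+\mathcal B\cap\mathcal Z_r$. So this map is injective on $U_r$. It follows that $U_r=0$ unless $Q_r$ has level $s$, and in that case we let $\Gamma'_{Q_r}$ be the image of $U_r$ in $\Gamma_{Q_r}$. Every step commutes with isometries.

For $s=0$ the only relevant square is $Q_1$, and $U_1=V\ominus\mathcal B$ already lies in $\Gamma_{Q_1}$. For the cubes \eqref{eq:cubes} we have $\mathcal B=W(b,d)$, so $\Gamma'_{Q_1}=\G(b,d)$.
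\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strand}]
Suppose $\sum_Q\gamma_Q\in X_{[k]}+Y_{[l]}$, with $\gamma_Q\in\Gamma_Q$ not all zero. Let $Q=\{S,S'\}\times\{T,T'\}$ be the first square of the strand with $\gamma_Q\ne0$. All later terms lie in $Y_{T'}$, so $\gamma_Q=x+y$ with $x\in X_{S'}$ and $y\in Y_{T'}$. Then $x=\gamma_Q-y\in Y_T$ and $y=\gamma_Q-x\in X_S$. Thus $\gamma_Q\in X_{S'}\cap Y_T+X_S\cap Y_{T'}$, which forces $\gamma_Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Throughout, $S$ ranges over the subsets of $[k-1]$, and every square has first factor $\{S,S\cup\{k\}\}$. If $l=1$, there is one such square for each $S$. Ordered by $|S|$, they form a tiling with $\binom{k-1}{s}=\kappa_s(k,1)$ squares of level $s$, and we take each as a strand. Assume from now on that $l\ge2$.

\medskip\noindent\underline{Step 1: two directions for each $S$.}
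For $1\le h\le k-1$, let $\mathcal S_h$ be the family of sets $S$ of size $h-1$ or $h$. It has $m_h:=\binom kh\ge l$ members. We choose two-element sets $e_S\subseteq[l]$ such that, for each such $h$, there are weights $\theta^h_S(u)\ge0$ with
\begin{equation}\label{eq:weights}
\sum_{u\in e_S}\theta_S^h(u)=1\quad(S\in\mathcal S_h),\qquad
\sum_{S\in\mathcal S_h:\,u\in e_S}\theta_S^h(u)=\frac{m_h}{l}\quad(u\in[l]).
\end{equation}

Suppose $\binom{k-1}{i}\ge l-1$. By Lemma~\ref{lem:balanced}, there is a loopless multigraph on $[l]$ with $\binom{k-1}{i}$ edges in which each nonempty $U\subseteq[l]$ contains at most the fraction $(|U|-1)/(l-1)$ of the edges. Use its edges as the sets $e_S$ with $|S|=i$. For the remaining sizes $i$, choose $e_S$ arbitrarily. This happens only if $l\ge3$ and $i\in\{0,k-1\}$. Since then $k\ge3$, each $\mathcal S_h$ contains at most one such exceptional set.

Consequently, for nonempty $U\subseteq[l]$,
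\[
\#\{S\in\mathcal S_h:e_S\subseteq U\}\le1+(m_h-1)\frac{|U|-1}{l-1}\le\frac{m_h}{l}|U| .
\]
The second inequality holds because both sides are affine in $|U|$ and it holds for $|U|=1$ and $|U|=l$. By the max-flow min-cut theorem, each $S\in\mathcal S_h$ can distribute one unit over $e_S$ so that no $u$ receives more than $m_h/l$. The total is $m_h$, so each $u$ receives exactly $m_h/l$. This proves \eqref{eq:weights}.

\medskip\noindent\underline{Step 2: a family of tilings.}
Suppose that an element $\tau(S,A)\in e_S$ is chosen for each $S$ and each $A\subseteq[l]\setminus e_S$. Writing $e_S=\{u,v\}$ with $u=\tau(S,A)$, we take the two squares with first factor $\{S,S\cup\{k\}\}$ and arcs
\[
A\to A\cup\{u\},\qquad A\cup\{v\}\to A\cup\{u,v\}.
\]
These squares partition $2^{[k]}\times2^{[l]}$. Order them by $|S|$, then by $|A|$, and put the first square of each pair before the second. Deleting an element from a corner of a square leads to the same square or to an earlier one. So every choice of $\tau$ gives a tiling.

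For fixed $S$, each $T\subseteq[l]$ lies on exactly one arc. It is the head of that arc exactly when $\tau(S,T\setminus e_S)\in T$. The number of arcs whose tail has size $j$ is $\binom{l-2}{j}+\binom{l-2}{j-1}=\binom{l-1}{j}$.

Let $\mathcal D$ be the directed multigraph on $2^{[l]}$ formed by the arcs of all level-$s$ squares. The number of its arcs from sets of size $j$ to sets of size $j+1$ is
\[
w_j:=\binom{k-1}{s-j}\binom{l-1}{j}.
\]
Let $\delta(T)$ be the out-degree minus the in-degree of $T$ in $\mathcal D$.

\medskip\noindent\underline{Step 3: choosing $\tau$.}
We choose $\tau$ so that $\delta$ never takes strictly opposite signs on two sets of the same size. Fix a size $j$ and put $h=s+1-j$. Arcs entering a set of size $j$ come from sets $S$ of size $h$, and arcs leaving it come from sets $S$ of size $h-1$. Unless $1\le j\le l-1$ and $1\le h\le k-1$, one of the two kinds is absent and there is nothing to do. In the remaining case, for $|T|=j$,
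\[
\delta(T)=\binom{k-1}{h-1}-\lambda(T),\qquad\text{where}\quad
\lambda(T):=\#\{S\in\mathcal S_h:\tau(S,T\setminus e_S)\in T\}.
\]
The condition $\tau(S,T\setminus e_S)\in T$ depends on $\tau$ only if $|T\cap e_S|=1$. So only the values $\tau(S,A)$ with $|A|=j-1$ matter, and different sizes $j$ can be treated independently.

Introduce variables $x(S,A,u)\ge0$ for $S\in\mathcal S_h$, $u\in e_S$ and $A\subseteq[l]\setminus e_S$ with $|A|=j-1$. Put $\lambda^*:=jm_h/l$. For all such $S,A$ and all $T$ of size $j$, impose
\[
\sum_{u\in e_S}x(S,A,u)=1,\qquad
\lfloor\lambda^*\rfloor\le\#\{S\in\mathcal S_h:e_S\subseteq T\}+\sum_{(S,A,u):\,A\cup\{u\}=T}x(S,A,u)\le\lceil\lambda^*\rceil .
\]
The point $x(S,A,u)=\theta^h_S(u)$ is feasible. Indeed, the middle expression then equals $\sum_S\sum_{u\in e_S\cap T}\theta_S^h(u)$, which is $\lambda^*$ by \eqref{eq:weights}.

Each variable occurs in exactly one constraint of each kind. The constraint matrix is thus the incidence matrix of a bipartite graph, which is totally unimodular, and the system has an integer solution \cite{Sch}. Let $\tau(S,A)$ be the element $u$ with $x(S,A,u)=1$. The middle expression is now $\lambda(T)$. Hence the values of $\delta$ on sets of size $j$ lie among two consecutive integers, and cannot have strictly opposite signs. All remaining values of $\tau$ are chosen arbitrarily.

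\medskip\noindent\underline{Step 4: counting strands.}
At each vertex of $\mathcal D$, pair as many entering arcs as possible with leaving arcs. Since $\mathcal D$ has no directed cycles, this partitions its arcs into directed paths. By Step 3, the number of paths is
\[
\sum_T\max\{\delta(T),0\}=\sum_j\max\{w_j-w_{j-1},0\}.
\]
The sequence $(w_j)$ is a product of two log-concave sequences without internal zeros, so it is unimodal. The last sum therefore equals $\max_jw_j=\kappa_s(k,l)$.
\end{proof}

\subsection{Optimality}

\begin{theorem}[Optimal length]\label{thm:optimal}
Let $P$ be a finite distributive lattice and let $(b,d)$ be a segment with cover numbers $k,l$. For all $\rho,s\ge0$, the least length of a Grassmannian decomposition of stratum $s$ at $(b,d)$ is $\kappa_s(k,l)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:higher}, only the lower bound is needed, and we may assume $\kappa:=\kappa_s(k,l)>0$. Choose $i+j=s$ with $\binom{k-1}{i}\binom{l-1}{j}=\kappa$.

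We first note that $a_S\ge a_{S'}$ only if $S\subseteq S'$. Indeed, for $u\notin S'$, distributivity gives $a_u\vee a_{S'}=b$, so $a_u\not\ge a_{S'}$. The same holds for the elements $c_T$ (trivially so if $d=\infty$).

Let $K$ be a $(\rho+1)$-simplex with its faces. Put $\F(q)=K$ if $q\ge c_T$ for some $T$ of size $j$. Otherwise let $\F(q)$ be the boundary of the simplex if $q\ge a_S$ for some $S$ of size $i$, and let it be empty if not. Then
\[
X_S=\begin{cases}V&\text{if }|S|\le i,\\0&\text{otherwise,}\end{cases}\qquad
Y_T=\begin{cases}V&\text{if }|T|\le j,\\0&\text{otherwise.}\end{cases}
\]
So $\Kz$ is the tensor product of $V$ with two truncations of augmented chain complexes of simplices. These have homology of dimensions $\binom{k-1}{i}$ and $\binom{l-1}{j}$, concentrated in degrees $i$ and $j$. By Lemma~\ref{lem:koszul},
\[
H_s^\downarrow\ZB(b,d)\cong V^{\oplus\kappa}
\]
as representations of the symmetric group on the vertices of $K$, which preserves $\F$.

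The space $V$ contains the boundary of the top simplex, which spans a sign representation. The sign representation occurs only once in $C_\rho^K$, since the group permutes the $\rho$-simplices transitively. A Grassmannian decomposition of length $m$ gives an equivariant injection $V^{\oplus\kappa}\to(C_\rho^K)^{\oplus m}$. Hence $m\ge\kappa$.
\end{proof}

In this example $\dim V=1$ unless $\rho=0$ and $d=\infty$. So, apart from that case, even a non-canonical decomposition into subspaces of $\ZB(b,d)$ needs $\kappa$ summands.

\begin{corollary}[$n$-parameter filtrations]
Let $P=[m]^n$ with $m\ge3$. The least length that suffices for stratum $s$ at all segments is $\binom{n-1}{\lfloor s/2\rfloor}\binom{n-1}{\lceil s/2\rceil}$. One summand suffices in every stratum if and only if $n\le2$.
\end{corollary}

\begin{proof}
All cover numbers are at most $n$, and both equal $n$ for $b=(2,\dots,2)$ and $d=(3,\dots,3)$. The function $\kappa_s$ is nondecreasing in $k$ and $l$. The sequence $i\mapsto\binom{n-1}{i}\binom{n-1}{s-i}$ is symmetric and unimodal, so it is largest at $i=\lfloor s/2\rfloor$. Finally, $\kappa_s(2,2)\le1$ for all $s$, while $\kappa_1(n,n)=n-1$.
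\end{proof}

Let $\mu(b,d):=\dim V/V^-$. For $b<d$, this is the multiplicity of $(b,d)$ in the classical persistence diagram of $\F$ along the diagonal chain. Theorem~\ref{thm:higher} gives $\dim H_s^\downarrow\ZB(b,d)\le\kappa_s(k,l)\,\mu(b,d)$ for each $s$. In fact, the strata satisfy a joint bound.

\begin{theorem}[A bound for all strata at once]\label{thm:lym}
For every filtration over a finite lattice and every segment $(b,d)$ with cover numbers $k,l$,
\[
\sum_{s=0}^{k+l-2}\frac{\dim H_s^\downarrow\ZB(b,d)}{\kappa_s(k,l)}\le\mu(b,d).
\]
If the lattice is distributive, none of the denominators can be decreased.
\end{theorem}

\begin{proof}
Let $f_{ij}$ be the mean of $\dim(X_S\cap Y_T)$ over $|S|=i$ and $|T|=j$. For $i<k$ and $j<l$, there are $kl\binom{k-1}{i}\binom{l-1}{j}$ squares with $|S|=i$ and $|T|=j$. By \eqref{eq:square}, the mean of $\dim\Gamma_Q$ over them is
\[
\gamma_{ij}=f_{ij}-f_{i+1,j}-f_{i,j+1}+f_{i+1,j+1}\ge0 .
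\]
These numbers sum to $f_{00}-f_{k0}-f_{0l}+f_{kl}=\mu(b,d)$.

For each $(u,v)\in[k]\times[l]$, the squares $\{S,S\cup\{u\}\}\times\{T,T\cup\{v\}\}$, ordered by level, form a tiling. Every square belongs to exactly one of these $kl$ tilings. Applying Lemma~\ref{lem:reduce} to each of them and averaging, we obtain
\[
\dim H_s(\Kz)\le\sum_{i+j=s}\binom{k-1}{i}\binom{l-1}{j}\gamma_{ij}\le\kappa_s(k,l)\sum_{i+j=s}\gamma_{ij}.
\]
Dividing by $\kappa_s(k,l)$ and summing over $s$ proves the inequality. The filtration in the proof of Theorem~\ref{thm:optimal} has $V^-=0$, and its $s$-th term alone equals $\mu(b,d)>0$.
\end{proof}

\subsection{Closed Formulas for Two Parameters}

When $k,l\le2$, all strata can be read from a single flag in $V=\ZB(b,d)$. We regard \eqref{eq:cubes} as a pair of cubes with $k=l=2$ by setting every space with a missing index equal to $0$. This does not change $\Kz$. Writing $X_{12}$ for $X_{\{1,2\}}$ and so on, put
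\begin{align*}
V_0&:=V, & V_1&:=X_1+X_2+Y_1+Y_2,\\
V_2&:=(X_1+Y_1)\cap(X_2+Y_2), & V_3&:=X_{12}+Y_{12}+X_1\cap Y_2+X_2\cap Y_1,\\
V_4&:=\bigcap_{i,j\in\{1,2\}}(X_{12}+Y_{12}+X_i\cap Y_j), & V_5&:=X_{12}+Y_{12}.
\end{align*}
The definitions give $V_0\supseteq V_1\supseteq\dots\supseteq V_5$.

\begin{theorem}[Two parameters]\label{thm:two}
Let $P$ be a finite lattice and suppose that $k,l\le2$, as holds at every segment of a $2$-dimensional grid. The spaces
\[
\G^s(b,d):=V_{2s}\ominus V_{2s+1},\qquad s=0,1,2,
\]
are mutually orthogonal, $\G^0=\G$, and $\G^s(b,d)\cong H_s^\downarrow\ZB(b,d)$ canonically. All higher strata vanish.
\end{theorem}

\begin{proof}
Orthogonality holds because the $V_i$ form a flag. The case $s=0$ holds because $V_1=W(b,d)$, and the vanishing follows from Theorem~\ref{thm:higher}. By Lemma~\ref{lem:koszul}, it remains to show that $H_s(\Kz)\cong V_{2s}/V_{2s+1}$ for $s=1,2$.

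A $1$-cycle of $\Kz$ is a tuple $(x_1,x_2,y_1,y_2)\in X_1\oplus X_2\oplus Y_1\oplus Y_2$ with sum zero. Sending it to $x_1+y_1$ defines a surjection onto $V_2$. An element of the kernel has $x_i=-y_i\in X_i\cap Y_i$ for both $i$, so it is a boundary. The boundaries coming from $X_1\cap Y_1$ and $X_2\cap Y_2$ map to zero, and those from the other four summands of $\Kz_2$ together map onto $V_3$. Hence $H_1(\Kz)\cong V_2/V_3$.

For $s=2$, consider the exact sequences
\[
0\to X_S\cap Y_T\to X_S\oplus Y_T\to V\to V/(X_S+Y_T)\to0,
\]
which are natural in $(S,T)$. Each of the families $X_S$, $Y_T$ and $V$ is constant in some direction. Its Koszul complex is then the cone of an isomorphism, and so is exact. Thus $H_2(\Kz)$ is isomorphic to the degree-$4$ Koszul homology of the last family, which is the kernel of
\[
V/V_5\longrightarrow\bigoplus_iV/(X_i+Y_{12})\ \oplus\ \bigoplus_jV/(X_{12}+Y_j).
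\]
By the modular law, $(X_i+Y_{12})\cap(X_{12}+Y_j)=V_5+X_i\cap Y_j$. So this kernel is $V_4/V_5$.
\end{proof}

The birth-death induced signed persistence diagram is the Euler characteristic of persistent M\"obius homology \cite{PS}. For two parameters it therefore equals $\dim\G^0-\dim\G^1+\dim\G^2$, and its negative terms are also represented by cycles.

\begin{example}
In \cite[Example 4.2]{GMW}, a single $1$-cycle $z$ appears at $(1,2)$ and $(2,1)$ in the grid $[3]\times[3]$, and it becomes a boundary at $(2,3)$ and $(3,2)$. The signed diagram is supported on nine segments, while $\G$ is supported on four of them. The formulas above account for the other five. We have $\G^1=\spn\{z\}$ at the four segments with value $-1$, and $\G^2=\spn\{z\}$ at $((2,2),(3,3))$, where the value is $+1$.
\end{example}

\subsection{Beyond Lattices}

\begin{proposition}\label{prop:posets}
Let $P$ be any finite poset and let $(b,d)$ have cover numbers $k,l$. The least length of a Grassmannian decomposition of stratum $1$ at $(b,d)$ is $\kappa_1(k,l)=\max\{k,l\}-1$. In contrast, for each $s\ge2$, the least length in stratum $s$ is unbounded over posets and segments with $k=2$ and $l=1$.
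\end{proposition}

\begin{proof}
Define a pair of cubes in $V=\ZB(b,d)$ by $X_{\{i\}}=\ZB(a_i,d)$ and $Y_{\{j\}}=\ZB(b,c_j)$, with all other spaces indexed by nonempty sets equal to $0$. Then $\Kz_1$ is a direct summand of the M\"obius chain space $C_1=\bigoplus_{J<(b,d)}\ZB(J)$. Modulo boundaries, an element in the summand $J$ equals the same element in any summand $J'\ge J$. Every $J<(b,d)$ lies below a cover, and $(a_i,c_j)$ lies below both $(a_i,d)$ and $(b,c_j)$. Hence the inclusion induces a canonical surjection $\psi:H_1(\Kz)\to H_1^\downarrow\ZB(b,d)$.

Lemmas~\ref{lem:reduce}--\ref{lem:tiling} apply to any pair of cubes. They identify $H_1(\Kz)$ canonically with a direct sum of subspaces $A_1,\dots,A_{\kappa_1(k,l)}$ of $V$. Put
\[
\G_{1,t}:=A_t\ominus\{x\in A_t:\psi(x)\in\psi(A_1\oplus\dots\oplus A_{t-1})\}.
\]
Then $\psi$ restricts to an isomorphism on $\bigoplus_t\G_{1,t}$.

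For the lower bound, use the filtration from the proof of Theorem~\ref{thm:optimal} with $(i,j)=(1,0)$ if $k\ge2$, or with $(i,j)=(0,1)$ if $l\ge2$. No meets are needed to define it. The segments $J<(b,d)$ with $\ZB(J)\ne0$ form an antichain of size $k$, respectively $l$, and each has $\ZB(J)=V$. So stratum $1$ is $V^{\oplus(k-1)}$, respectively $V^{\oplus(l-1)}$, and we count sign representations as before.

Finally, let $s\ge2$. Stack an antichain of size $m$, then $s-1$ antichains of size $2$, then a top element $b$, with each layer entirely below the next. Then $(b,\infty)$ has $k=2$ and $l=1$. Take the constant filtration equal to the boundary of a $(\rho+1)$-simplex. The order complex of $P\setminus\{b\}$ is the join of the $s$ layers, so its reduced homology in degree $s-1$ has dimension $m-1$. Thus $H_s^\downarrow\ZB(b,\infty)\cong V^{\oplus(m-1)}$, and the length is at least $m-1$.
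\end{proof}

\section{Discussion}\label{sec:disc}

We have made homological exhaustiveness exact over all finite posets, and we have found higher-order diagrams of optimal length for any number of parameters. Two questions remain open.

\paragraph{General posets.} For $s\ge2$, we have not determined the least length outside distributive lattices. For other lattices, $\kappa_s(k,l)$ is only an upper bound. For general posets, Proposition~\ref{prop:posets} shows that the answer must involve more than the cover numbers.

\paragraph{Dependence on the tiling.} The summands in Theorem~\ref{thm:higher} do not depend on the labelling of $K$. Their construction does use a numbering of the covers and a tiling, which we obtained by integer rounding. It would be interesting to have closed formulas for $n\ge3$ like those of Theorem~\ref{thm:two}.

\appendix

\section{Balanced Multigraphs}\label{app}

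The following lemma is a multigraph version of the existence of strongly balanced graphs, due to Ruci\'nski and Vince \cite{RV}. We include a proof. For a set $A$ of edges, let $\rk A$ be the size of a largest forest in $A$.

\begin{lemma}\label{lem:balanced}
For all integers $p\ge r\ge0$, there is a connected plane multigraph with $r+1$ vertices and $p$ edges such that $r|A|\le p\rk A$ for every set $A$ of edges. In particular, if $r\ge1$, it has no loops and each nonempty vertex set $U$ contains at most $p(|U|-1)/r$ edges.
\end{lemma}

\begin{proof}
We use induction on $p$. For $r=0$ take $p$ loops, and for $r=p$ take a tree.

If $0<r\le p/2$, take the multigraph for $(p-r,r)$ and add a parallel copy of each edge of a spanning tree. A set $A$ contains at most $\frac{p-r}{r}\rk A$ old edges and at most $\rk A$ new ones, as required.

If $p/2<r<p$, the previous case gives a multigraph for $(p,p-r)$. Its plane dual is connected and has $r+1$ vertices. Writing $A^c$ for the complementary edge set, the rank function of the dual satisfies
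\[
\rk^*A=|A|-(p-r)+\rk A^c\ge|A|-(p-r)+\frac{p-r}{p}\,(p-|A|)=\frac rp|A| .\qedhere
\]
\end{proof}

\end{document}
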